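\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mh}{\hat{\mathcal{M}}}
\newcommand{\V}{\mathcal{O}}
\newcommand{\Vh}{\hat{\mathcal{O}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ks}{\kappa_*}

\title{Sharp Sampling Conditions for Conforming Voronoi Meshing\\ by VoroCrust}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
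We determine how densely a smooth surface must be sampled for the VoroCrust algorithm to mesh the volume that it bounds. VoroCrust centers a ball of radius $\delta$ times the local feature size at each sample and uses the corners of the union as Voronoi seeds. Abdelkader et al.\ proved that in $\R^3$, for a sparse $\epsilon$-sample with $\epsilon\le 1/500$ and $\delta=2\epsilon$, the resulting surface passes through the samples, projects homeomorphically onto the input, and is isotopic to it. We prove these conclusions for all $\epsilon\le 1/4$, in every dimension, with no sparsity or general position assumption. The constant $1/4$ is optimal: beyond it, the output can miss a sample. The error bound drops from $30.52\,\epsilon^2$ to $(\frac12+O(\epsilon))\epsilon^2$ times the feature size, and $\frac12$ is optimal too. When the radius and the density vary independently, we find the exact range of valid parameters in every dimension $d\ge4$. In $\R^3$, for small $\delta$, it suffices that the balls cover the surface, and the facet normals converge even in the presence of slivers.
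\end{abstract}

\section{Introduction}\label{sec:intro}

Many finite volume schemes need a mesh whose facets are orthogonal to the segments joining neighboring sites. A Voronoi diagram has this property by construction. The difficulty lies at the boundary of the domain, since cells that are cut along a curved surface need not remain convex. A \emph{conforming} Voronoi mesh avoids the cutting: its seeds are placed so that some of the Voronoi facets themselves approximate the boundary.

Abdelkader, Bajaj, Ebeida, Mahmoud, Mitchell, Owens and Rushdi~\cite{VC18} introduced VoroCrust for this task and proved it correct for smooth surfaces in $\R^3$. Their main theorem takes an $\epsilon$-sample with $\epsilon\le1/500$ that also satisfies a sparsity condition. It shows that the reconstruction is isotopic to the surface and lies within $30.52\,\epsilon^2$ times the local feature size of it. They left open the extension to higher dimensions and the convergence of normals. Their later paper~\cite{VC20} handles sharp features and removes slivers by shrinking balls, and it draws its approximation guarantees from~\cite{VC18}. We know of no improvement of the sampling condition.

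Much better constants are known for related constructions. For the restricted Delaunay triangulation in $\R^3$, Dey's bound $\epsilon\le0.18$~\cite{Dey} was recently raised to $0.3245$ by Shewchuk~\cite{Shew} and to $0.634$ by Khoury~\cite{Khoury}. These results do not produce a Voronoi mesh, and they have no analogue in higher dimensions~\cite{BGO}. For unions of balls, the homotopy type was studied by Niyogi, Smale and Weinberger~\cite{NSW}, with tight bounds for equal radii by Attali et al.~\cite{Att}. The analysis in~\cite{VC18} builds on the adaptive version of Chazal and Lieutier~\cite{CL}.

The small constant in~\cite{VC18} comes from bounding the shapes of triangles spanned by samples. Our main proof uses no such triangles. We identify the reconstruction with the set of points equidistant from the inner and outer parts of the complement of the balls. This is a two-sided form of the fact, due to Attali and Montanvert~\cite{AM} in the plane and to Amenta and Kolluri~\cite{AK} in general, that the medial axis of a union of balls is governed by its corners. We then combine the concavity underlying power diagrams~\cite{Edel} with the usual empty tangent balls~\cite{AB,NSW}.

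\subsection*{The abstract VoroCrust algorithm}
We analyze the algorithm of~\cite{VC18}, stated here in $\R^d$.
\begin{enumerate}
\item The input is a finite sample $\PP$ of the boundary $\M$ of a volume $\V$.
\item Each $p\in\PP$ receives the open ball $B_p$ of radius $\delta$ times the local feature size at $p$. Let $\U$ be the union of these balls.
\item The seed set $\Ss$ consists of the corners of $\U$ and any finite number of further points outside $\U$. Seeds in $\V$ are \emph{lower} and the others are \emph{upper}.
\item The mesh $\Vh$ is the union of the closed Voronoi cells of the lower seeds. The reconstruction $\Mh$ is the set of points shared by a lower and an upper cell.
\end{enumerate}
We call the output \emph{faithful} if it has the following three properties, all established in~\cite{VC18} under the hypotheses above.
\begin{enumerate}
\item[(F1)] Every sample is a Voronoi vertex lying on $\Mh$.
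\item[(F2)] The nearest point projection onto $\M$ restricts to a homeomorphism $\Mh\to\M$.
\item[(F3)] An ambient isotopy carries $\M$ to $\Mh$ and the closure of $\V$ to $\Vh$.
\end{enumerate}

We prove that, for $\delta=2\epsilon$ and any $d\ge2$, the output is faithful for all $\epsilon$-samples if and only if $\epsilon\le1/4$. More generally, suppose that the balls still cover $\M$ when $\delta$ is replaced by $\kappa$. For $d\ge4$, the output is then always faithful if and only if $\delta\le1/2$ and $\kappa\le\ks(\delta)$, where $\ks(\delta)=\delta-O(\delta^3)$ is the explicit function~\eqref{eq:kstar}. These two conditions suffice in every dimension. In $\R^3$, for small $\delta$, one may even take $\kappa=\delta$, and the facet normals are accurate to $O(\delta)$.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:seeds} describes the reconstruction in terms of the balls, and Section~\ref{sec:sampling} proves the approximation guarantees. Section~\ref{sec:normals} treats normals in $\R^3$. Section~\ref{sec:lower} shows that the conditions are necessary, and Section~\ref{sec:concl} lists what remains open. Two longer proofs are given in the appendices.

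\section{Preliminaries}\label{sec:prelim}

We write $\dist$ for Euclidean distance and $B(c,r)$ for the open ball with center $c$ and radius $r$. No general position is assumed.

\subsection{Sampling and approximation}
Let $d\ge2$, and let $\V\subset\R^d$ be a bounded open set lying on one side of its boundary $\M$. We assume that $\M$ is a compact $C^{1,1}$ hypersurface, not necessarily connected, with outward unit normals $n_x$. The \emph{medial axis} $\A$ is the closure of the set of points with two or more nearest points on $\M$. The \emph{local feature size} $f(x)=\dist(x,\A)$ is $1$-Lipschitz and positive on $\M$.

The sample $\PP$ is an \emph{$\epsilon$-sample}~\cite{AB} if each $x\in\M$ is within $\epsilon f(x)$ of $\PP$. We call it a \emph{$\kappa$-cover} if the balls $B(p,\kappa f(p))$, $p\in\PP$, cover $\M$. By the Lipschitz property, an $\epsilon$-sample is a $\kappa$-cover for every $\kappa>\epsilon/(1-\epsilon)$.

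The \emph{fiber} of $x\in\M$ is the set of points having $x$ as a nearest point on $\M$. It is a closed interval of the normal line, and its finite endpoints lie in $\A$~\cite[Theorem 4.8]{Fed}. Hence the \emph{tangent balls} $B(x+f(x)n_x,f(x))$ and $B(x-f(x)n_x,f(x))$ lie outside and inside $\V$, respectively. In the \emph{frame at $x$}, we translate and scale so that $x=0$ and $f(x)=1$, and we write $n=n_x$. Then
\begin{equation}\label{eq:tangent}
2|\ip{q}{n}|\le |q|^2\qquad\text{for all }q\in\M .
\end{equation}

\subsection{Unions of balls}
Unless stated otherwise, $\delta\le1$ and $\M\subset\U$. The set $\W=\R^d\setminus\U$ of \emph{uncovered} points contains $\A$. It splits into the disjoint closed sets $\W\up=\W\setminus\V$ and $\W\dn=\W\cap\V$. Both are nonempty, the latter because $\A$ meets $\V$.

The \emph{power function} of a ball $B=B(y,R)$ is $\pi_B(z)=|z-y|^2-R^2$. We write $\pi_p$ for that of $B_p$ and put $\Pi=\min_p\pi_p$, so that $\W=\{\Pi\ge0\}$. For any ball $B$, the function $\Pi-\pi_B$ is a minimum of affine functions, and so it is concave.

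A \emph{corner} is a point $s\in\W$ such that the vectors $p-s$, taken over the samples with $s\in\partial B_p$, span $\R^d$. There are finitely many corners. The set $\Mh$ is the union of the $(d-1)$-dimensional Voronoi faces between an upper and a lower cell, which we call its \emph{facets}.

\section{Seed placement and surface reconstruction}\label{sec:seeds}

We first show that $\Mh$ depends only on $\W\up$ and $\W\dn$. We then bound its distance from $\M$ and show that it contains the samples. This section uses no density assumption beyond $\M\subset\U$.

\subsection{Mid-balls and corners}
Put $g(y)=\dist(y,\W\dn)-\dist(y,\W\up)$. If $g(y)=0$, we call $B=B(y,\dist(y,\W))$ a \emph{mid-ball}, and we call the points of $\W\cap\partial B$ its \emph{contacts}. Thus a mid-ball is a ball in $\U$ with contacts on both sides of $\M$. Seen from an uncovered point, it is never closer in power distance than the closest sample ball.

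\begin{lemma}[Domination]\label{lem:dom}
If $B$ is a mid-ball, then $\pi_B(c)\ge\Pi(c)$ for all $c\in\W$.
\end{lemma}
\begin{proof}
Let $G=\Pi-\pi_B$, and suppose that $G(c)>0$. Take a contact $s$ on the other side of $\M$ from $c$. Since $G(s)\ge0$, concavity gives $G>0$ on the half-open segment $(s,c]$. This segment meets $\M$, where $\Pi<0$, and $\Pi(c)\ge0$. So it contains a point $w$ with $\Pi(w)=0$, and then $\pi_B(w)<0$. Thus $w$ is an uncovered point of $B$, which is impossible.
\end{proof}

\begin{lemma}[Corners]\label{lem:corner}
Every mid-ball has a corner in $\W\up$ and a corner in $\W\dn$ among its contacts.
\end{lemma}
\begin{proof}
Let $B=B(y,R)$. The convex polyhedron $Z=\{\Pi\ge\pi_B\}$ contains all the contacts, and $Z\setminus B\subset\W$. If $Z$ contained a line, the samples would lie in a hyperplane. A point of $\W\dn$ moving perpendicularly away from that hyperplane would then reach $\M$ while staying uncovered. So $Z$ contains no line. Its vertices and edges, including the unbounded ones, therefore form a connected set $Z_1$ that meets every closed half-space meeting $Z$.

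Given a contact $s$, the set $Z\cap\{z:\ip{z-s}{s-y}\ge0\}$ is convex and misses $B$. It is thus a subset of $\W$ on the same side of $\M$ as $s$. Hence $Z_1$ meets both $\W\up$ and $\W\dn$. Follow a path in $Z_1$ from $\W\up$ to $\W\dn$, and now let $s$ be its last point in $\W\up$. At $s$ the path enters $B$ along an edge of some direction $\omega$. So $s$ is a contact and $\ip{\omega}{s-y}\ne0$. The samples $p$ with $\pi_p=\pi_B$ along this edge satisfy $s\in\partial B_p$, and their vectors $y-p$ span $\omega^\perp$.

Let $E$ be the affine hull of $s$ and all samples with $s\in\partial B_p$. Then $y\in E$, since otherwise a small move from $s$, perpendicular to $E$ and toward $y$, would enter $B$ and stay uncovered. So $E$ contains the hyperplane $y+\omega^\perp$ and the point $s$ outside it. Hence $s$ is a corner. The argument for $\W\dn$ is the same.
\end{proof}

\begin{corollary}\label{cor:mid}
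We have $\Mh=\{g=0\}$ and $\Vh=\{g\le0\}$. The nearest seeds to a point of $\Mh$ are contacts of its mid-ball.
\end{corollary}
\begin{proof}
If $g(y)=0$, Lemma~\ref{lem:corner} gives seeds of both kinds at distance $\dist(y,\W)$, and no seed is closer. Suppose that $g(y)>0$ and that a nearest seed $s$ is lower. Then $g(s)<0$, so $g$ vanishes at some $y'$ strictly between $y$ and $s$. But $s$ is the only nearest seed to $y'$, a contradiction. The case $g(y)<0$ is symmetric.
\end{proof}

\subsection{Locating the reconstruction}
Work in the frame at some $x\in\M$, and choose $a\in\A$ with $|a|=1$. Every sample $q$ has $f(q)\le|q-a|$. For the points $c_\tau=\delta^2a+\tau n$, expanding the squares and using~\eqref{eq:tangent} gives
\begin{equation}\label{eq:ctau}
\pi_q(c_\tau)\ \ge\ |q-c_\tau|^2-\delta^2|q-a|^2\ \ge\ (1-\delta^2-|\tau|)\,|q|^2+|c_\tau|^2-\delta^2 .
\end{equation}
Let $c^\pm$ be the points $c_\tau$ with $\tau=\pm(1-\delta^2)$. When $\delta\le1/2$, we have
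\begin{equation}\label{eq:half}
\pm\ip{c^\pm}{n}\ \ge\ 1-2\delta^2\ \ge\ \delta .
\end{equation}

\begin{lemma}\label{lem:size}
Let $\delta\le1/2$, let $B(y,R)$ be a mid-ball, and let $x$ be a nearest point to $y$ on $\M$. In the frame at $x$, write $y=tn$. Then
\begin{equation}\label{eq:size}
R^2-t^2+2(1-2\delta^2)|t|\le\delta^2 .
\end{equation}
Consequently $|t|<\delta^2$ and $R+|t|\le\delta$. The last inequality is strict if $t\ne0$ and $\delta<1/2$.
\end{lemma}
\begin{proof}
By~\eqref{eq:ctau} and~\eqref{eq:half}, $\Pi(c^\pm)\ge|c^\pm|^2-\delta^2\ge0$. Lemma~\ref{lem:dom} gives $|c^\pm-tn|^2-R^2\ge|c^\pm|^2-\delta^2$, and choosing the sign of $t$ yields~\eqref{eq:size}. The segment between two contacts on opposite sides crosses $\M$ inside the ball, so $R>|t|$. As $2(1-2\delta^2)\ge1$, we get $|t|<\delta^2$. Finally, \eqref{eq:size} and $1-2\delta^2\ge\delta$ give $R^2\le(\delta-|t|)^2$, strictly in the stated case.
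\end{proof}

\begin{lemma}[Samples are vertices]\label{lem:vertex}
If $\delta\le1/2$, then {\rm(F1)} holds.
\end{lemma}
\begin{proof}
Work in the frame at a sample $p$. Since $|c_0|<\delta\le|c^\pm|$, the segment $[c^-,c^+]$ meets $\partial B_p$ in two points, and they are uncovered by~\eqref{eq:ctau}. Their components along $n$ have opposite signs and magnitude at least $\sqrt{\delta^2-\delta^4}>\delta^2/2$. So they lie in opposite tangent balls. Thus $B_p$ is a mid-ball and $p\in\Mh$.

One of $c^\pm$ has norm at least $1-\delta^2>\delta$, so one of the two points has $|\tau|<1-\delta^2$. There $\pi_q>0$ for every sample $q\ne p$. Hence an open patch of $\partial B_p$ is uncovered. If $p$ were not a Voronoi vertex, its nearest seeds would lie in a hyperplane $H$. Moving $p$ slightly in either direction normal to $H$ would preserve the set of nearest seeds. This would give two mid-balls that together contain $\partial B_p\setminus H$, contradicting the uncovered patch.
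\end{proof}

\section{Sampling conditions and approximation guarantees}\label{sec:sampling}

Throughout this section $0<\delta\le1/2$. We want the upper contacts of each mid-ball to lie above its lower contacts. The worst case is a unit sphere through $0$ on which $f(q)=1-|q|$. Take an uncovered point $\delta e$ in the tangent plane at $0$. It excludes samples from the oval $|q-\delta e|<\delta(1-|q|)$. A boundary point of this oval with $|q|=\ell$ has, relative to the center of the sphere, the coordinates
\[
u(\ell)=\frac{\ell^2+\delta^2-\delta^2(1-\ell)^2}{2\delta},\qquad v(\ell)=1-\frac{\ell^2}{2}
\]
along $e$ and $n$. The threshold is the largest half-width of the oval, measured relative to $f$:
\begin{equation}\label{eq:kstar}
\ks(\delta)^2=\max_{0\le\ell<1}\ \frac{2-2\sqrt{u(\ell)^2+v(\ell)^2}}{(1-\ell)^2}.
\end{equation}

\begin{lemma}\label{lem:kstar}
We have $\delta\sqrt{1-2\delta^2}\le\ks<\delta$. Moreover, there is an acute angle $\theta$ with $\tan\theta<\delta$ such that
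\begin{equation}\label{eq:cert}
2-2\big(u(\ell)\sin\theta+v(\ell)\cos\theta\big)\ \ge\ \ks^2(1-\ell)^2\qquad\text{for all }\ell\in\R .
\end{equation}
\end{lemma}
\begin{proof}
Write $F=1-\ell$. The numerator in~\eqref{eq:kstar} is at least $1-u^2-v^2$. Choose $\ell\in(0,1)$ with $u=\delta$, that is, with $\ell^2=\delta^2(1+F^2)$. Then $\delta\le1/2$ gives $F+1/F\le8/3$, and the quotient is at least
\[
\delta^2-\tfrac14\delta^4(F+1/F)^2\ \ge\ \delta^2-2\delta^4 .
\]
The quotient vanishes at $\ell=0$ and is negative near $\ell=1$. So the maximum is attained at some $\ell_0\in(0,1)$. Define $\theta$ by $\tan\theta=u(\ell_0)/v(\ell_0)$. At $\ell_0$ we have $u^2+v^2<1$, so $u<\ell_0$ and $\tan\theta<2\ell_0$.

The functions $u\sin\theta+v\cos\theta$ and $\sqrt{u^2+v^2}$ agree to first order at $\ell_0$. Hence the difference of the two sides of~\eqref{eq:cert} is a quadratic with a double root at $\ell_0$, say $c(\ell-\ell_0)^2$. Put $F_0=1-\ell_0$ and
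\[
J=\cos\theta-\frac{\sin\theta}{\delta},\qquad K=\delta\sin\theta-2(1-\cos\theta).
\]
In the basis $F^2,\ell^2,1$, this identity reads
\[
(\delta\sin\theta-\ks^2)F^2+J\ell^2-K=c\,(\ell_0F^2+F_0\ell^2-\ell_0F_0).
\]
Thus $J=cF_0$, $K=J\ell_0$ and $\ks^2=\delta\sin\theta-c\ell_0$. If $J\le0$, then $\delta\tan\theta\le\ell_0$ gives
\[
-K=\sin\theta\,\big(2\tan\tfrac\theta2-\delta\big)<\sin\theta\,(\tan\theta-\delta)=-J\delta\tan\theta\le-J\ell_0,
\]
a contradiction. So $J>0$, which means $\tan\theta<\delta$. Then $c>0$, which proves~\eqref{eq:cert} and $\ks^2<\delta\sin\theta<\delta^2$.
\end{proof}

In particular, if $\PP$ is a $\ks$-cover, then $\M\subset\U$. The next lemma is the heart of the analysis.

\begin{lemma}[Tangent planes separate]\label{lem:side}
Let $\PP$ be a $\ks$-cover, let $x\in\M$, and let $s\in\W$ satisfy $|s-x|\le\delta f(x)$. Then $\ip{s-x}{n_x}$ is positive if $s\in\W\up$ and negative if $s\in\W\dn$.
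\end{lemma}
\begin{proof}
Work in the frame at $x$. Suppose that $s\in\W\up$ and $\ip{s}{n}\le0$; the other case is symmetric. Consider the points $z=\alpha s-\beta n$ with $\alpha,\beta\ge0$ and $\alpha+\beta\le1$. For any sample $p$,
\[
|p-z|^2=\alpha|p-s|^2+\beta|p+n|^2+(1-\alpha-\beta)|p|^2+|z|^2-\alpha|s|^2-\beta .
\]
Put $F=f(p)$ and $\ell=1-F$. We have $|p-s|\ge\delta F$, $|p+n|\ge1$ and $|p|\ge|\ell|$. Also $|z|^2\ge\alpha^2|s|^2+\beta^2$ and $|s|\le\delta$. With $X=\alpha\delta$ and $Y=1-\beta$, it follows that
\begin{align*}
|p-z|^2\ \ge\ \Phi&:=\alpha\delta^2F^2+(1-\alpha-\beta)\ell^2+\beta^2-\alpha(1-\alpha)\delta^2\\
&\phantom{:}=X^2+Y^2+1-2\big(Xu(\ell)+Yv(\ell)\big).
\end{align*}
Move $(X,Y)$ along straight segments from $(\delta,1)$ to $(\tan\theta,1)$ and then to $(\sin\theta,\cos\theta)$. Since $\tan\theta<\delta$, the constraints on $\alpha$ and $\beta$ hold throughout.

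On the second leg, $(X,Y)=\rho(\sin\theta,\cos\theta)$ with $\rho\ge1$. By~\eqref{eq:cert}, for every value of $F$,
\[
\Phi=(\rho-1)^2+\rho\,(2-2u\sin\theta-2v\cos\theta)\ge\ks^2F^2 .
\]
On the first leg $\beta=0$, and minimizing a quadratic in $1/F$ gives
\[
\min_{F>0}\frac{\Phi}{F^2}=\frac{\alpha^2\delta^2(1-\delta^2)}{1-\alpha\delta^2}.
\]
This increases with $\alpha$, and it is at least $\ks^2$ where the legs meet. So every point $z$ of the path satisfies $|p-z|\ge\ks f(p)$ for all samples $p$. The path therefore misses $\M$. Yet it starts at $s\in\W\up$, and at its end $|z+n|^2=|\alpha s+Yn|^2\le X^2+Y^2=1$. So it ends in the closure of $\V$, a contradiction.
\end{proof}

To pass from separation to topology, we only need each facet to face outward.

\begin{lemma}\label{lem:graph}
Suppose that $\M\subset\U$. Suppose also that $\ip{s\up-s\dn}{n_x}>0$ whenever $s\up,s\dn$ are the upper and lower seeds of a facet and $x$ is the projection onto $\M$ of a point of that facet. Then the output is faithful.
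\end{lemma}
\begin{proof}
Lemma~\ref{lem:vertex} gives (F1). By Lemma~\ref{lem:size}, each $y\in\Mh$ has the form $x+tn_x$ with $|t|<f(x)/4$, so its projection $x$ is unique.

Near $y$, almost every line directed along $n_x$ meets $\Mh$ only in the relative interiors of facets through $y$. At each such crossing, $g$ changes from negative to positive. So on these lines, near $y$, a positive value of $g$ is never followed by a negative one. Since $g$ is continuous and takes both signs arbitrarily close to $y$, we get $g(y-\tau n_x)\le0\le g(y+\tau n_x)$ for small $\tau>0$. Both inequalities are strict, because the facets through $y$ are transverse to $n_x$.

Thus $g$ changes from negative to positive at each of its zeros on the fiber of $x$. It is negative at the inner end of the fiber, which lies in $\A\cap\V$. It is positive at the outer end, or far out if the fiber is unbounded. So each fiber has exactly one zero $x+t(x)n_x$. The projection is therefore a continuous bijection from the compact set $\Mh$ to $\M$. This gives (F2) and the continuity of $t(x)$.

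The map $(x,t)\mapsto x+tn_x$ embeds the tube $\{|t|\le f(x)/2\}$. For $\lambda\in[0,1]$, apply on each of its segments the two-piece linear map that fixes the ends and sends $0$ to $\lambda t(x)$. Extend by the identity. The fibers cover $\R^d$, and $\Vh=\{g\le0\}$ meets the fiber of $x$ in $\{t\le t(x)\}$. So this isotopy proves (F3).
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\delta\le1/2$, and let $\PP$ be a $\kappa$-cover with $\kappa\le\ks(\delta)$. Then the output is faithful. Every $y\in\Mh$ and its projection $x\in\M$ satisfy
\[
|y-x|\le\min\{\delta^2,\ \tfrac12\kappa^2+5\delta^3\}\,f(x).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:size}, the contacts of the mid-ball at $y$ are within $\delta f(x)$ of $x$. By Lemma~\ref{lem:side}, the tangent plane at $x$ strictly separates the upper ones from the lower ones. So Lemma~\ref{lem:graph} applies.

Write $y=tn$ in the frame at $x$. We know that $|t|<\delta^2$, which also gives the second bound when $\delta\ge1/4$. Let $\delta<1/4$. Choose a contact $s$ with $t\ip{s}{n}\le0$. Let $z$ be a nearest point to $s$ on $\M$, and put $h=|s-z|\le|s|\le\delta$. Then $R^2-t^2=|s|^2-2t\ip{s}{n}\ge h^2$ and $f(z)\ge1-2\delta\ge1/2$. Take a sample $p$ with $|p-z|<\kappa f(p)$, so that $f(p)\ge f(z)/(1+\delta)\ge1-3\delta$. The tangent balls at $z$ give
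\[
\delta^2f(p)^2\le|p-s|^2\le h^2+\Big(1+\frac{h}{f(z)}\Big)|p-z|^2\le h^2+(\kappa^2+2\delta^3)f(p)^2 .
\]
As $f(p)^2\ge1-6\delta$, we get $h^2\ge\delta^2-\kappa^2-8\delta^3$. Now~\eqref{eq:size} yields $2|t|\le\kappa^2+8\delta^3+4\delta^2|t|\le\kappa^2+9\delta^3$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $d\ge2$, let $\PP$ be an $\epsilon$-sample with $\epsilon\le1/4$, and let $\delta=2\epsilon$. Then the output is faithful, and every $y\in\Mh$ and its projection $x$ satisfy
\[
|y-x|\le\min\{4,\ \tfrac12+42\epsilon\}\,\epsilon^2f(x).
\]
With $\delta=1/2$, the output is faithful for every $0.29$-sample.
\end{corollary}
\begin{proof}
We have $\epsilon/(1-\epsilon)\le2\delta/3<\delta/\sqrt2\le\ks$. Let $\kappa$ decrease to $\epsilon/(1-\epsilon)$ in Theorem~\ref{thm:main}, and use $(1-\epsilon)^{-2}\le1+4\epsilon$. For $\delta=1/2$, taking $\ell=1/2$ in~\eqref{eq:kstar} gives $\ks^2\ge11/64>(29/71)^2$.
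\end{proof}

Since the projection is onto, the same bounds hold for $\dist(x,\Mh)$ at every $x\in\M$. At $\epsilon=1/500$, the coefficient is below $0.59$, against $30.52$ in~\cite{VC18}.

\section{Facet normals in three dimensions}\label{sec:normals}

In~\cite{VC18}, the removal of slivers is proposed as a route to the convergence of normals. It turns out that normals converge without this step. The proof, given in Appendix~\ref{app:normals}, also removes the margin between $\kappa$ and $\delta$.

\begin{theorem}\label{thm:normals}
There are absolute constants $\delta_0,C_0>0$ with the following property. Let $d=3$ and $\delta\le\delta_0$, and suppose only that the sample balls cover $\M$. Then the output is faithful. At every point of every facet, the outward normal of the facet is within an angle $C_0\delta$ of the normal to $\M$ at the projection of that point.
\end{theorem}

Thus any $\epsilon$-sample with $\epsilon/(1-\epsilon)<\delta\le\delta_0$ suffices in $\R^3$. For $\delta=2\epsilon$, the normal error is $O(\epsilon)$.

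\section{Necessity of the sampling conditions}\label{sec:lower}

We now show that neither hypothesis of Theorem~\ref{thm:main} can be relaxed. If the balls are too large, the reconstruction need not converge to the surface at all.

\begin{proposition}\label{prop:radius}
Let $d\ge2$ and $\delta>1/2$. There are a connected $C^\infty$ hypersurface $\M$, a point $x\in\M$ and $\gamma>0$ such that $\Mh$ misses $B(x,\gamma)$ for every sufficiently dense sample.
\end{proposition}
\begin{proof}
If $\delta>1$, the balls of a dense sample of the unit sphere cover $\V$, so $\Mh$ is empty. Let $\delta\le1$, and fix $\rho>1$ with $\rho(1-\delta)<\delta$.

We give the sphere $\Sigma=\partial B(0,\rho)$ a slight waist. Let $\M_\eta$ be a smooth hypersurface of revolution about the $z_1$-axis, symmetric in $z_1=0$, with the following profile. The curvature is $-1$ at the waist, and it stays in $[-1,1/\rho]$ along an arc of length $\eta$ around the waist. Beyond this arc, the profile follows two circles of radius $\rho$ centered on the axis. As $\eta\to0$, $\M_\eta$ tends to $\Sigma$ in the $C^1$ sense, and its principal curvatures lie in $[-1,1/\rho+o(1)]$.

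We claim that all limits of medial points of $\M_\eta$ lie in
\[
A_0=\{0\}\cup\{z:z_1=0,\ |z|\ge\rho+1\}.
\]
Let points $q+Tn_q=q'+Tn_{q'}$, with distinct nearest points $q,q'$, tend to $m\ne0$. Then $q$ and $q'$ tend to $\rho m/|m|$, and $T\to|m|-\rho>-\rho$. If $m_1\ne0$, then $q$ and $q'$ lie on the same spherical piece and $T=-\rho$, which is impossible. Moreover,
\[
-\frac1T=\frac{\ip{n_q-n_{q'}}{q-q'}}{|q-q'|^2}\in\Big[-1-o(1),\ \frac1\rho+o(1)\Big]
\]
by the curvature bounds. This forces $|m|\ge\rho+1$ and proves the claim. So the feature size of $\M_\eta$ is at least $f_0-o(1)$, where $f_0=\dist(\cdot,A_0)$. Note that $f_0\ge1$ on $\Sigma$.

Let $x_0=\rho n$ be on the equator. We show that the balls $B(q,\delta f_0(q))$, $q\in\Sigma$, cover the compact set $D=\{w:|w-x_0|\le\delta,\ |w|\le\rho\}$. A point $w\in D$ other than $x_0-\delta n$ is covered by taking $q=x_0$, or by moving $q$ slightly from $x_0$ toward $w$. For $w=x_0-\delta n$, take $q$ on the meridian through $x_0$, at a small distance $\ell$ from $x_0$. By the choice of $\rho$,
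\[
|q-w|^2=\delta^2+(1-\delta/\rho)\ell^2\ <\ \delta^2\big(1+(1+1/\rho)\ell^2\big)=\delta^2f_0(q)^2 .
\]
Finitely many of these balls cover a neighborhood of $D$. Hence there is $\gamma>0$ such that, for small $\eta$ and all sufficiently dense samples of $\M_\eta$, the waist point $x$ near $x_0$ has $\dist(x,\W\dn)\ge\delta+2\gamma$.

On the other hand, the fiber of $x$ ends at a point $a=x+Tn\in\A$ with $0<T\le1$, because the curvature at $x$ is $-1$. Translate $x$ to $0$. Every sample $q$ lies outside $B(a,T)$, so
\[
\pi_q(\delta Tn)\ge|q-\delta Tn|^2-\delta^2|q-a|^2\ge(1-\delta)|q|^2\ge0 .
\]
Thus $\dist(x,\W\up)\le\delta$. So $g(x)\ge2\gamma$, and $g>0$ on $B(x,\gamma)$.
\end{proof}

The second example realizes the oval of Section~\ref{sec:sampling} on both sides of a surface. Its construction is in Appendix~\ref{app:sharp}.

\begin{proposition}\label{prop:cover}
Let $d\ge4$, $\delta\le1/2$ and $\kappa>\ks(\delta)$. There are a $C^{1,1}$ hypersurface and a $\kappa$-cover of it for which the sample balls cover $\M$ but {\rm(F2)} fails.
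\end{proposition}

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] For $d\ge2$ and $\delta=2\epsilon$, the output is faithful for every $\epsilon$-sample of every $\M$ if and only if $\epsilon\le1/4$.
\item[(b)] For $d\ge4$, the output is faithful for every $\kappa$-cover of every $\M$ if and only if $\delta\le1/2$ and $\kappa\le\ks(\delta)$.
\item[(c)] For each $\epsilon\le1/4$, no error bound $c\,\epsilon^2f(x)$ with $c<1/2$ holds in Corollary~\ref{cor:main}.
\end{enumerate}
\end{theorem}
\begin{proof}
Sufficiency in (a) and (b) is Corollary~\ref{cor:main} and Theorem~\ref{thm:main}. For $\delta>1/2$, take a dense sample containing $x$ in Proposition~\ref{prop:radius}. It is an $\epsilon$-sample and a $\kappa$-cover, and it violates (F1). Proposition~\ref{prop:cover} completes (b).

For (c), we first note that $\Mh\subset\operatorname{conv}\PP$. Indeed, let $B$ be a mid-ball with center $y$. If $\ip{y}{\omega}>\max_p\ip{p}{\omega}$ for some $\omega$, then $\pi_B(\lambda\omega)<\Pi(\lambda\omega)$ for large $\lambda$, contrary to Lemma~\ref{lem:dom}. Now take $x$ on the unit sphere. For any $\epsilon'<\epsilon$, there is an $\epsilon$-sample with no point within $\epsilon'$ of $x$. All its points satisfy $\ip{p}{x}\le1-\epsilon'^2/2$, so $\dist(x,\Mh)\ge\epsilon'^2/2$.
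\end{proof}

\section{Conclusions}\label{sec:concl}

VoroCrust is faithful in every dimension on samples $125$ times coarser than previously known, with no sparsity condition. The threshold $1/4$ and the leading error constant $1/2$ are optimal, and for $d\ge4$ the valid pairs $(\kappa,\delta)$ are known exactly.

Our lower bounds concern the properties (F1)--(F3) taken together, over all samples, sparse or not. Proposition~\ref{prop:radius} breaks interpolation and convergence, and Proposition~\ref{prop:cover} breaks the projection. We have not determined the threshold for isotopy alone. The exact range of $\kappa$ also remains open for $d=2$, and for $d=3$ with $\delta_0<\delta\le1/2$. Finally, the bounds on the fatness of cells in~\cite{VC18} use sparsity, and we have not addressed them.

\appendix

\section{Analysis of facet normals}\label{app:normals}

This appendix proves Theorem~\ref{thm:normals}. Here $d=3$, $\delta$ is sufficiently small, and all implied constants are absolute. We work in the frame at a point $x\in\M$ and call $n$ vertical.

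Opposite tangent balls of radius $r$ at two points $q,q'$ are disjoint, which gives $|n_q-n_{q'}|\le|q-q'|/r$. So within distance $O(\delta)$ of $0$, the surface is the graph of a function $\zeta$ with $\zeta(0)=0$ and $\nabla\zeta(0)=0$, whose gradient is $O(1)$-Lipschitz. For a point $w$ with $|w|=O(\delta)$, put
\[
\psi_w(q)=|q-w|^2-\delta^2f(q)^2\qquad(q\in\M).
\]
The set $\{\psi_w\le0\}$ lies within $O(\delta)$ of $0$. We regard $\psi_w$ as a function of the horizontal coordinate $\xi$ of $q$, on a disk of radius $O(\delta)$ containing this set.

On this disk, $\psi_w$ is the maximum of $|q-w|^2-\delta^2|q-a|^2$ over $a\in\A$ with $|a|\le2$. Up to an additive constant, each of these functions is $(1-\delta^2)|q-c|^2$ with $|c|=O(\delta)$. The vertical term $(\zeta(\xi)-\ip{c}{n})^2$ has an $O(\delta)$-Lipschitz gradient. Hence $\psi_w$ is $O(\delta)$-Lipschitz and $\psi_w-|\xi|^2/2$ is convex. This yields a variant of the triangle normal lemma~\cite{AB,Dey}, with convexity taking the place of sparsity.

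\begin{lemma}\label{lem:tri}
Three distinct zeros of $\psi_w$ span a plane of slope $O(\delta)$.
\end{lemma}
\begin{proof}
By strict convexity, their horizontal coordinates form a nondegenerate triangle $\xi_1\xi_2\xi_3$. Let $\xi_1\xi_2$ be its longest side. Let the altitude from $\xi_3$ have length $k$, and let its foot $\xi_0$ split that side into lengths $\ell_1,\ell_2$. Convexity gives $\psi_w(\xi_0)\le-\ell_1\ell_2/2$, so $\ell_1\ell_2=O(\delta)k$. The affine function $\lambda$ that interpolates $\zeta$ at the three points has slope $O(\delta)$ along $\xi_1\xi_2$. Also $|\lambda(\xi_0)-\zeta(\xi_0)|=O(\ell_1\ell_2)$ and $|\zeta(\xi_3)-\zeta(\xi_0)|=O(\delta)k$. So its slope along the altitude is $O(\delta)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normals}]
Consider a facet with seeds $s\up,s\dn$, lying in their bisector plane $H$. Both seeds are corners, by Lemma~\ref{lem:corner} applied at a relative interior point. Suppose that at some point $y$ of the facet, with projection $x$, the angle between $H$ and the tangent plane at $x$ exceeds $C_0\delta$, where $C_0$ is a large constant. This condition is open, so we may assume that $y\notin\M$. Use the frame at $x$. By Lemma~\ref{lem:size}, both seeds have norm less than $\delta$.

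\emph{An axis in $H$.} The affine function $j(q)=|q-s\dn|^2-|q-s\up|^2$ vanishes on $H$. By symmetry, assume that $j(0)\le0$. The set $D=\{\psi_{s\up}\le0\}$ is convex in the coordinate $\xi$ and has $0$ in its interior. Since $H$ is steep, $j$ has no critical point on $D$. So $j$ is negative somewhere on the closed curve $\partial D$. At least three samples have spheres through $s\up$. They lie on $\partial D$, and they satisfy $j\ge0$ because $s\dn$ is uncovered. Hence $j$ has two distinct zeros $q_1,q_2$ on $\partial D$.

The line $L=q_1q_2$ lies in $H$ and has slope $O(\delta)$. Let $\Gamma$ be the circle with axis $L$ through both seeds. Every $w\in\Gamma$ satisfies $|w|=O(\delta)$ and $\psi_w(q_1)=\psi_w(q_2)=0$. Measure angles on $\Gamma$ so that $0$ and $\pi$ are the horizontal directions from its center.

\emph{Arcs cut by samples.} A sample ball $B_p$ that meets $\Gamma$ misses both seeds. So $p\notin L$, and $B_p\cap\Gamma$ is an open arc, which we call a \emph{sample arc}. Its midpoint lies in the plane spanned by $L$ and $p$. An endpoint $w$ of the arc has $\psi_w(p)=0$, so this plane has slope $O(\delta)$ by Lemma~\ref{lem:tri}. Thus the midpoint of every sample arc is within some $\vartheta=O(\delta)$ of a multiple of $\pi$.

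The seeds divide $\Gamma$ into two open arcs, whose midpoints lie in $H$. The mid-ball at a point of the facet outside $L$ contains one of these arcs, say $I$. So $I$ is a union of sample arcs. Lift $I$ to an interval of $\R$.
\begin{itemize}
\item If the midpoints of these sample arcs are all within $\vartheta$ of the same multiple of $\pi$, then so is the midpoint of $I$.
\item Otherwise, two overlapping sample arcs have midpoints at least $\pi-2\vartheta$ apart. Their union has length at least $2\pi-4\vartheta$, so the other arc $I'$ between the seeds has length at most $4\vartheta$. But $I'$ crosses $\M\subset\U$, so it contains a sample arc. Its midpoint is therefore within $3\vartheta$ of a multiple of $\pi$.
\end{itemize}
In both cases $H$ has slope $O(\delta)$, with a constant independent of $C_0$. This is a contradiction for large $C_0$.

So $s\up-s\dn$ is within an angle $C_0\delta$ of $\pm n_x$ at every point of the facet. The sign is positive, since $s\up$ lies above the graph of $\zeta$, $s\dn$ lies below it, and $|\nabla\zeta|=O(\delta)$. Lemma~\ref{lem:graph} completes the proof.
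\end{proof}

\section{The extremal surface}\label{app:sharp}

This appendix proves Proposition~\ref{prop:cover}. We may assume that $\ks<\kappa\le\delta$. Fix orthonormal vectors $e,n$, let $E=\{e,n\}^\perp$, and write $z=z_ee+z_nn+z_E$ with $z_E\in E$. We build a sample that leaves two points near $\pm\delta e$ uncovered. They lie on opposite sides of $\M$, and their bisector contains the normal line at $0$.

\subsection{The surface}
Consider the convex cone $K=\{z:z_n\le0,\ z_e\le-|z_E|\}$, and put $N=\{n+2z:z\in K,\ |z|=1\}$. Let $P$ be the projection of $z-n$ onto $K$. If $P\ne0$, the unique nearest point of $N$ to $z$ is $n+2P/|P|$. If $P=0$, then $\dist(z,N)\ge2$. So the boundary $\M_0$ of $\V_0=\{z:\dist(z,N)<1\}$ is a $C^{1,1}$ hypersurface with unit tangent balls on both sides. Its medial axis contains $N$. It passes through $0$ with outward normal $n$.

The formula for the nearest point shows that the part of $\M_0\cap B(0,1)$ with $|z_e|\ge|z_E|$ consists of the two spherical sectors
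\[
\Sigma^+=\{z:|z+n|=1,\ z_e\ge|z_E|,\ |z|<1\},\qquad\Sigma^-=-\Sigma^+ .
\]
It also shows that $\lambda e$ lies outside $\overline{\V_0}$ and $-\lambda e$ lies in $\V_0$, for $0<\lambda\le1$. Let
\[
A^*=\pm\{a:|a|=1,\ a_e\ge|a_E|,\ -\tfrac12<a_n\le0\}.
\]
This set contains $z/|z|$ for every nonzero $z\in\Sigma^\pm$. The next lemma lets us lower the feature size toward $1-|z|$ on the sectors.

\begin{lemma}\label{lem:spheres}
For any finite $A\subset A^*$, one can add to $\M_0$ small spheres outside $\overline B(0,1)$ so that the medial axis of the resulting hypersurface $\M$ meets $\overline B(0,1)$ exactly in $A\cup\{\pm n\}$. Moreover, $f\le1$ on $\M$.
\end{lemma}
\begin{proof}
Let $a\in A$ with $a_e>0$; the other sign is symmetric. We have $1<|a+n|\le\sqrt2$. The unique nearest point to $a$ on $\M_0$ is $\tilde a=-n+(a+n)/|a+n|$, and $\ip{a-\tilde a}{a}>0$. Thus $\tilde a$ lies strictly on the origin's side of the hyperplane $T_a=\{z:\ip{z}{a}=1\}$.

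Take a small sphere $S_a'$ tangent to $\M_0$ at $\tilde a$, on the side opposite to $a$. Let $S_a$ be its mirror image in $T_a$. The image of $\tilde a$ lies on $\partial B(a,|a-\tilde a|)$ and differs from $\tilde a$. So, if the radius is small, $S_a$ lies strictly on the same side of $\M_0$ as $a$.

Clearly $\dist(a,S_a)=\dist(a,\M_0)$. Every other $w\in\overline B(0,1)$ has $\dist(w,S_a)>\dist(w,\M_0)$. If $w$ is on the side of $a$, this follows from $\dist(w,S_a)>\dist(w,S_a')\ge\dist(w,\M_0)$. Otherwise it holds because $\M_0$ separates $w$ from $S_a$.

It follows that the images of the points $\tilde a$ are distinct, so the spheres $S_a$ are disjoint if they are small. Add them all to $\M_0$, and let $\V$ be the symmetric difference of $\V_0$ and the balls they bound. Within $\overline B(0,1)$, the medial axis of $\M_0$ is $\{\pm n\}$, and the spheres add exactly the points of $A$. Finally, every point of $\M$ has a fiber that ends within distance $1$, so $f\le1$.
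\end{proof}

\subsection{Covering the surface}
Call $p\in\M_0$ \emph{safe} if, for each of the two signs, there is $a\in A^*$ with
\begin{equation}\label{eq:safe}
|p\mp\delta e|>\delta\min\{1,|p-a|\}.
\end{equation}
Once these points $a$ belong to $A$, the ball of a sample at $p$ misses $\pm\delta e$.

\begin{lemma}\label{lem:safe}
Every $z\in\M_0$ is safe, or has $|z|\le\ks$, or satisfies $|z-p|<\kappa(1-|p|)$ for some safe $p$.
\end{lemma}
\begin{proof}
Suppose that $z\ne0$ violates~\eqref{eq:safe} at $+\delta e$ for every $a\in A^*$. The case of $-\delta e$ is the same. Then $|z-\delta e|\le\delta$, so $z_e>0$ and $|z|<1$. Define $m$ by
\[
\frac1m=\frac{1-\delta^2}{\delta(1-\sqrt2\,\delta)}=\sqrt2+\frac1\delta+\frac{\delta}{1-\sqrt2\,\delta}.
\]
The right side is $2\sqrt2+b+1/b$ with $b=1/\delta-\sqrt2$, so $m<0.21$. By Lemma~\ref{lem:kstar},
\begin{equation}\label{eq:m}
\frac1{\ks}\le\frac1\delta+\frac{\delta}{1-2\delta^2}\le\frac1m-\sqrt2 .
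\end{equation}

We record an observation. Suppose that $0<w_e\le|w_E|$, and that $|w-\delta e|\le\delta|w-a|$ for the point $a=(e+w_E/|w_E|)/\sqrt2$ of $A^*$. Expanding gives $|w|^2\le2mw_e$, and hence $w_e\le m$ and $|w_E|\le m$. In particular, if $z_e\le|z_E|$, then
\begin{equation}\label{eq:rest}
|z_E|\le m,\qquad 0<z_e\le m/\sqrt{1-m^2}.
\end{equation}

Otherwise $z\in\Sigma^+$. Taking $a=z/|z|$ shows that $z$ lies in $\Omega=\{w:|w-\delta e|\le\delta(1-|w|)\}$. Write
\[
z=-n+\cos\varphi\,\omega+\sin\varphi\,\omega',\qquad 0\le\varphi<\pi/2,
\]
with unit vectors $\omega\in\operatorname{span}(e,n)$ and $\omega'\in E$. Increase $\varphi$ as far as possible within $\Omega\cap\Sigma^+$, reaching a point $p$.

If $p_e>|p_E|$, then $p\in\partial\Omega$, so $p_e=u(|p|)$ and $p_n+1=v(|p|)$. Therefore
\[
|z-p|^2\le|(-n+\omega)-p|^2=2-2\sqrt{u(|p|)^2+v(|p|)^2}\le\ks^2(1-|p|)^2 .
\]
There are points of $\Sigma^+\setminus\Omega$ arbitrarily close to $p$, and they are safe. So we are done in this case. If $p_e=|p_E|$, the observation applies to $p$, because $1-|p|\le|p-a|$. At $p$ we then have $\sin\varphi=p_e\le m$, which implies~\eqref{eq:rest}.

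It remains to treat the points that satisfy~\eqref{eq:rest}. Take $p\in\M_0\cap B(0,1)$ with $p_e=0$ and $p_E=z_E$; it exists between the two tangent balls at $0$. It is either safe or equal to $0$. A point of $\M_0\cap B(0,1)$ at distance $r$ from the $n$-axis has height at most $1-\sqrt{1-r^2}$ in absolute value. This is at most $0.52r^2$ when $r^2\le0.1$. Hence $|p|\le1.01m$ and $|z_n|+|p_n|\le1.6m^2$. As $z_e^2\le m^2+1.05m^4$, we get $|z-p|\le m(1+2m^2)$. By~\eqref{eq:m},
\[
\frac{|z-p|}{\ks}+|p|\le(1+2m^2)(1-\sqrt2\,m)+1.01m<1,
\]
where the last step uses $2m(1-\sqrt2\,m)\le1/(2\sqrt2)<\sqrt2-1.01$. So $|z-p|<\ks(1-|p|)$, as required.
\end{proof}

\subsection{A facet containing a normal segment}
\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Fix $\kappa'\in(\ks,\kappa)$. Condition~\eqref{eq:safe} is open. By Lemma~\ref{lem:safe} and compactness, there are a finite set $A\subset A^*$ and a compact set $Q\subset\M_0$ with two properties. First, each $p\in Q$ satisfies~\eqref{eq:safe} with points of $A$. Second, each $z\in\M_0\setminus B(0,\kappa')$ lies in $Q$ or in a ball $B(p,\kappa(1-|p|))$ with $p\in Q$. Enlarge $A$ so that the convex hull of its projection to $E$ has $0$ in its interior, and let $\M$ be given by Lemma~\ref{lem:spheres}. Then
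\[
1-|p|\le f(p)\le\min\{1,\dist(p,A)\}\qquad(p\in\M).
\]
Put $s^\pm=\pm(1-\eta)\delta e$. For small $\eta>0$, the ball $B(p,\delta f(p))$ misses $s^\pm$ whenever $p$ lies in $Q$ or on an added sphere. Choose finitely many such points whose balls $B(p,\kappa f(p))$ cover $\M\setminus B(0,\kappa')$.

We complete the sample near $0$, inside the hyperplane $e^\perp$. There the points $q=w+q_nn$ of $\M$, with $w\in E$, satisfy
\[
\Big(2-\sqrt{|w|^2/2+(1-q_n)^2}\Big)^2+|w|^2/2=1,\qquad\text{so}\qquad q_n=-\frac{|w|^4}{16}+O(|w|^6).
\]
By Lemma~\ref{lem:spheres}, $f(q)=1-\mu(w)+o(|w|)$, where $\mu(w)=\max_{a\in A}\ip{w}{a}$. Also $|q-s^\pm|=(1-\eta)\delta+O(|w|^2)$. Take any boundary point $\bar w$ of the polytope $\Lambda=\{w\in E:\mu(w)\le1\}$. By the intermediate value theorem, there is a point $q$ as above with
\[
w=(1+o(1))\,\eta\,\bar w,\qquad|q-s^\pm|=\delta f(q).
\]
Add such a point to the sample for each vertex of $\Lambda$ and for the midpoint of one edge. This midpoint is a boundary point because $\dim E=d-2\ge2$. For small $\eta$, the sample is now a $\kappa$-cover, with $s^+\in\W\up$ and $s^-\in\W\dn$.

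Divide the coordinates $w$ and $q_n$ of the new samples by $\eta$ and $\eta^4$. As $\eta\to0$, they converge to the points $(\bar w,-|\bar w|^4/16)$. By the strict convexity of $|w|^4$, the convex hull of these limits is full-dimensional in $e^\perp$. It projects onto $\Lambda$, so its interior meets the $n$-axis. For small $\eta$, the convex hull of the new samples therefore contains a segment of the $n$-axis.

Let $y=\sum\lambda_iq_i$ be a point of this segment, written as a convex combination of the new samples. The function $\sum\lambda_i\pi_{q_i}$ is the power function of the ball centered at $y$ whose boundary passes through $s^\pm$. So this ball lies in $\U$ and is a mid-ball. By Corollary~\ref{cor:mid}, the whole segment lies in $\Mh$. All its points project to $0$, so (F2) fails.
\end{proof}

\end{document}
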